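\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ur}{\mathbf{U}}
\newcommand{\m}[1]{\mathbf{#1}}

\title{A short proof of weak indivisibility for the integer Urysohn space.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E02. Secondary: 05C55, 05D10, 51F99}
\keywords{Ramsey theory, metric geometry, Urysohn space, weak indivisibility}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nguyen Van Th\'e and Sauer that the integer Urysohn space is weakly indivisible. The proof is a recursion on finite words, and it uses neither a Ramsey theorem nor the indivisibility of the bounded Urysohn spaces. We also recover the approximate versions of the theorem for the rational and the complete Urysohn spaces.
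\end{abstract}

\maketitle

\section{Introduction.}

This note is concerned with partitions of Urysohn spaces into two parts. Throughout, $\N=\{1,2,\ldots\}$, embeddings are isometric, and a boldface letter denotes a metric space while the same letter in ordinary type denotes its set of points. A metric space is \emph{ultrahomogeneous} if its finite partial isometries extend to surjective self-isometries. Among the countable metric spaces whose nonzero distances are in $\N$, exactly one is ultrahomogeneous and contains a copy of all the others. This is the \emph{integer Urysohn space} $\Ur_{\N}$. Replacing $\N$ by $\{1,\ldots,p\}$ or by the positive rationals defines the spaces $\Ur_p$ and $\Ur_{\Q}$. The completion $\Ur$ of $\Ur_{\Q}$ is the only complete separable ultrahomogeneous space containing a copy of every separable metric space. We refer to \cite{NVT} for these standard facts.

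A space $\m{X}$ is \emph{indivisible} if, whenever $X=B\cup R$, it embeds in $B$ or in $R$. Unbounded spaces never have this property \cite{DLPS}, so one asks for less: $\m{X}$ is \emph{weakly indivisible} if, whenever $X=B\cup R$, either all its finite subspaces embed in $B$ or the whole space embeds in $R$. Our aim is a simple proof of the main result of \cite{NS10}.

\begin{thm}[Nguyen Van Th\'e--Sauer]\label{thm:N}
Weak indivisibility holds for $\Ur_{\N}$.
\end{thm}

The same method gives the two approximate results of \cite{NS10}. They are stated there for finite and compact spaces respectively, where we write bounded ones. As usual, $(Y)_{\varepsilon}$ is the set of points at distance at most $\varepsilon$ from some point of $Y$.

\begin{thm}\label{thm:Q}
If $U_{\Q}=B\cup R$ and $\varepsilon>0$, then either $\Ur_{\Q}$ embeds in $(R)_{\varepsilon}$, or every bounded countable metric space with rational distances embeds in $B$.
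\end{thm}

\begin{thm}\label{thm:U}
If $U=B\cup R$ and $\varepsilon>0$, then either $\Ur$ embeds in $(R)_{\varepsilon}$, or every bounded separable metric space embeds in $(B)_{\varepsilon}$.
\end{thm}

The original proof of Theorem \ref{thm:N}, the only one we know of, starts from the central lemma of \cite{NS09}, which makes an orbit monochromatic and yields the indivisibility of $\Ur_p$. It then adds an amalgamation lemma and a second recursion through nested copies of $\Ur_{\N}$. For bounded spaces, shorter arguments were found later by Hubi\v{c}ka \cite{H}, by Balko, Chodounsk\'y, Hubi\v{c}ka, Kone\v{c}n\'y, Ne\v{s}et\v{r}il and Vena \cite{BCH}, and by Bice, de Rancourt, Hubi\v{c}ka and Kone\v{c}n\'y \cite{BRHK}. All of these rest on the Carlson--Simpson theorem \cite{CS}.

Our proof needs neither that lemma nor that theorem, but it borrows ideas from both lines of work. The coding of points by words (Definition \ref{def:link} and Lemma \ref{lem:code}) is the metric case of the coding in \cite{H,BCH}, where cycles are also analyzed through their shortest word. The notion of largeness and its dichotomy (Definition \ref{def:large} and Lemma \ref{lem:dich}) adapt those of \cite{NS09} to words. As in \cite{NS10}, only a bounded ball around the new point requires attention at each step. What is new is Lemma \ref{lem:ball}, where the explicit formula \eqref{eq:key} makes progress on one word without harming the others. It allows a single recursion to handle both colors, in the bounded and unbounded cases alike.

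Section \ref{sec:N} contains the complete proof of Theorem \ref{thm:N}. Theorems \ref{thm:U} and \ref{thm:Q} are deduced in Sections \ref{sec:U} and \ref{sec:Q}.

\section{Proof of Theorem \ref{thm:N}}\label{sec:N}

We establish the stronger form of the theorem which is also given in \cite{NS10}. It implies Theorem \ref{thm:N} because each finite subspace of $\Ur_{\N}$ embeds in some $\Ur_p$.

\begin{thm}\label{thm:strong}
If $U_{\N}=B\cup R$, then either $\Ur_{\N}$ embeds in $R$, or $\Ur_p$ embeds in $B$ for every $p\in\N$.
\end{thm}

Let $W$ be the set of finite words $s=s(0)\ldots s(|s|-1)$ with letters in $\N$, including the empty word $\emptyset$. Concatenation is written $st$. For an integer $k\geq 0$, let $W_k$ be the set of words all of whose letters are at least $k$.

\begin{defn}\label{def:link}
Two words $s,t$ with $|s|<|t|$ are \emph{linked at distance $\ell$} when
\[ t(|s|)=\ell \quad\text{and}\quad \forall i<|s| \ \ |s(i)-t(i)|\leq \ell\leq s(i)+t(i). \]
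A \emph{representation} of a metric space $\m{X}$ in a set of words $\Gamma$ is a map $e:X\to\Gamma$ such that, for all $x\neq y$, the words $e(x)$ and $e(y)$, in one order or the other, are linked at distance $d(x,y)$.
\end{defn}

\begin{lemma}\label{lem:code}
There is a map $\pi:W\to U_{\N}$ such that $d(\pi(s),\pi(t))=\ell$ whenever $s$ and $t$ are linked at distance $\ell$.
\end{lemma}

The proof is in Subsection \ref{sub:code}. If $e$ is a representation in $W$, then $\pi\circ e$ is an embedding. Theorem \ref{thm:strong} therefore follows from the next statement, applied to $P=\pi^{-1}(B)$ and $Q=\pi^{-1}(R)$.

\begin{thm}\label{thm:words}
Let $W=P\cup Q$. Either every countable metric space with integer distances has a representation in $Q$, or every bounded one has a representation in $P$.
\end{thm}

To decide which alternative holds, we use the following notion of largeness.

\begin{defn}\label{def:large}
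For $\Gamma\subset W$, set $\Gamma^{(0)}=\Gamma$ and
\[ \Gamma^{(k+1)}=\{s\in W:\ \forall t\in W_{k+1}\ \ \exists u\in W_k\ \ stu\in\Gamma^{(k)}\}. \]
\end{defn}

For $k\geq 1$ we have
\begin{equation}\label{eq:stable}
\left(s\in\Gamma^{(k)} \text{ and } t\in W_k\right)\ \Longrightarrow\ st\in\Gamma^{(k)},
\end{equation}
because $W_k$ is closed under concatenation. Taking $u=\emptyset$ in the definition, we deduce that $\Gamma^{(1)}\subset\Gamma^{(2)}\subset\cdots$.

\begin{lemma}\label{lem:dich}
Let $W=P\cup Q$ and $k\geq 0$. If $s\notin Q^{(k)}$, then $st\in P^{(k)}$ for some $t\in W_k$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, take $t=\emptyset$. If $s\notin Q^{(k+1)}$, there is $t\in W_{k+1}$ such that $stt'\notin Q^{(k)}$ for all $t'\in W_k$. In particular, for every $t'\in W_{k+1}$, the induction hypothesis gives $u\in W_k$ with $stt'u\in P^{(k)}$. This means that $st\in P^{(k+1)}$.
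\end{proof}

The representation will be built by giving a provisional word to every point, and lengthening all these words together.

\begin{defn}
A positive function $f$ on a metric space $\m{Y}$ is \emph{Kat\v{e}tov} if
\[ \forall y,z\in Y\ \ |f(y)-f(z)|\leq d(y,z)\leq f(y)+f(z). \]
A \emph{labelling} of $\m{Y}$ is a map $w:Y\to W$ whose values have a common length, and whose coordinates $y\mapsto w(y)(i)$ are all Kat\v{e}tov.
\end{defn}

\begin{lemma}\label{lem:ball}
Let $\m{Y}$ be a metric space with integer distances, let $x\in Y$, and let $A$ be the closed ball with center $x$ and integer radius $k\geq 0$. Let $w$ be a labelling of $\m{Y}$ that maps $A$ into $\Gamma^{(k+1)}$. Then, by appending to each $w(y)$ letters that are at least $d(x,y)$, one can obtain a labelling that maps $A$ into $\Gamma^{(k)}$.
\end{lemma}

The proof is in Subsection \ref{sub:ball}. We now prove Theorem \ref{thm:words}.

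\subsection{Choice of $\Gamma$ and $w_0$}

Suppose first that $\emptyset\in Q^{(p)}$ for some $p\in\N$. Let $\m{X}$ be any countable metric space with integer distances. Set $\Gamma=Q$, and let $w_0$ give the empty word to every point of $X$.

If there is no such $p$, let $\m{X}$ be any bounded countable metric space with integer distances, and choose $p\in\N$ at least as large as its diameter. Lemma \ref{lem:dich} provides $t\in W_p\cap P^{(p)}$. Set $\Gamma=P$, and let $w_0$ give the word $t$ to every point of $X$. The coordinates of $w_0$ are constants that are at least $p$, so they are Kat\v{e}tov.

In both cases, $w_0$ is a labelling of $\m{X}$ with values in $\Gamma^{(p)}$. It remains to find a representation $e$ of $\m{X}$ in $\Gamma$.

\subsection{Induction step}

List the points of $X$ without repetition as $x_0,x_1,\ldots$, and put $X_n=\{x_m:m\geq n\}$. Given a labelling $w_n$ of $\m{X}_n$ with values in $\Gamma^{(p)}$, we define $e(x_n)$ and $w_{n+1}$.

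Starting from $w_n$, apply Lemma \ref{lem:ball} in $\m{X}_n$ with center $x_n$ and radii $k=p-1,\ldots,1,0$ in succession. The hypothesis of each application after the first follows from the conclusion of the previous one. The resulting labelling $w$ satisfies $w(x_n)\in\Gamma^{(0)}=\Gamma$. Set $e(x_n)=w(x_n)$. For $y\in X_{n+1}$, let $w_{n+1}(y)$ be $w(y)$ followed by the letter $d(x_n,y)$. By the triangle inequality, $w_{n+1}$ is a labelling of $\m{X}_{n+1}$.

To check that its values are in $\Gamma^{(p)}$, fix $y\in X_{n+1}$ and let $j=\min\{p,d(x_n,y)\}\geq 1$. The label of $y$ was in $\Gamma^{(j)}$ at some point of this step: at the start if $j=p$, and after the application with radius $j$ otherwise. Every letter appended to it during the step is at least $d(x_n,y)\geq j$. So \eqref{eq:stable} gives $w_{n+1}(y)\in\Gamma^{(j)}\subset\Gamma^{(p)}$, and the recursion can continue.

Finally, let $m>n$, and let $w$ be the labelling obtained at step $n$. Then $e(x_n)=w(x_n)$, while $e(x_m)$ begins with $w(x_m)$ followed by the letter $d(x_n,x_m)$. Since the coordinates of $w$ are Kat\v{e}tov, these two words are linked at distance $d(x_n,x_m)$. Thus $e$ is a representation of $\m{X}$ in $\Gamma$. \qed

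\subsection{Proof of Lemma \ref{lem:code}}\label{sub:code}

Join two words by an edge of length $\ell$ when they are linked at distance $\ell$. The graph so obtained is connected, since $\emptyset$ is linked to every other word. Its shortest path metric $\rho$ takes integer values, so there is an embedding $\pi$ of $(W,\rho)$ in $\Ur_{\N}$. We have to show that if $s$ and $t$ are linked at distance $\ell$, then every path from $s$ to $t$ has length at least $\ell$.

Let $i$ be the least length of a word on the path. For a word $v$ on the path, put $h(v)=v(i)$ if $|v|>i$, and $h(v)=0$ if $|v|=i$. By Definition \ref{def:link}, any two of these words $v,v'$ that are linked at some distance $\ell'$ satisfy
\[ |h(v)-h(v')|\leq\ell'\leq h(v)+h(v'). \]
The function $h$ vanishes somewhere on the path, so the left inequality shows that the path has length at least $h(s)+h(t)$. By the right inequality, $h(s)+h(t)\geq\ell$. \qed

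\subsection{Proof of Lemma \ref{lem:ball}}\label{sub:ball}

For $y\in A$, each letter of $w(y)$ is within $k$ of the corresponding letter of $w(x)$. Hence $w$ takes finitely many values on $A$, and its fibers split $A$ into finitely many classes. We treat these classes one at a time. At each stage, the points of a class will share a label, which lies in $\Gamma^{(k)}$ if the class has been treated and in $\Gamma^{(k+1)}$ if it has not.

Let $C$ be the next class and $s\in\Gamma^{(k+1)}$ its current label. Definition \ref{def:large}, with $t=\emptyset$, gives $u\in W_k$ such that $su\in\Gamma^{(k)}$. For each letter $a$ of $u$ in turn, append to the label of every $y\in Y$ the letter
\begin{equation}\label{eq:key}
f_a(y)=\max\{\,a,\ \ k+1-1_C(y),\ \ d(x,y)\,\},
\end{equation}
where $1_C$ is the indicator function of $C$. The three terms are $1$-Lipschitz functions of $y$. For the middle one, this holds because distinct points are at distance at least $1$. So $f_a$ is $1$-Lipschitz. Moreover $f_a(y)+f_a(z)\geq d(x,y)+d(x,z)\geq d(y,z)$. Therefore $f_a$ is Kat\v{e}tov, we still have a labelling, and the letters appended at $y$ are at least $d(x,y)$.

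On $C$ we have $f_a=a$, since $a\geq k\geq d(x,y)$. So the new label of $C$ is $su\in\Gamma^{(k)}$. If there are other classes, then $k\geq1$, and $f_a$ is equal to the constant $\max\{a,k+1\}$ on all of them. By \eqref{eq:stable}, their labels stay in $\Gamma^{(k)}$ or in $\Gamma^{(k+1)}$, as the case may be. Once every class has been treated, the labelling maps $A$ into $\Gamma^{(k)}$. \qed

\medskip

This completes the proof of Theorems \ref{thm:words}, \ref{thm:strong} and \ref{thm:N}.

\section{Proof of Theorem \ref{thm:U}}\label{sec:U}

Let $W^*\supset W$ be the set of finite words with positive real letters, to which Definition \ref{def:link} applies unchanged. The infimum of the lengths of paths defines a pseudometric $\rho$ on $W^*$. The argument of Subsection \ref{sub:code} shows that $\rho(s,t)=\ell$ when $s$ and $t$ are linked at distance $\ell$.

Suppose that $|s|=|s'|$, that $\eta>0$, and that $|s(i)-s'(i)|\leq\eta\leq s(i)$ for all $i<|s|$. Then the word $s$ followed by the letter $\eta$ is linked at distance $\eta$ to both $s$ and $s'$, so
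\begin{equation}\label{eq:close}
\rho(s,s')\leq 2\eta.
\end{equation}
In particular, the words with rational letters are dense in $W^*$. The metric quotient of $(W^*,\rho)$ is therefore separable, and there is a distance preserving map $\pi^*:W^*\to U$.

As in \cite{LN}, we pass from real to integer distances by rounding up: if $d$ is a metric, then so is $\lceil d\rceil$.

\begin{lemma}\label{lem:round}
Let $(X,d)$ be a metric space and $e$ a representation of $(X,\lceil d\rceil)$ in $W$. Then $(X,d)$ has a representation $e'$ in $W^*$ with $\rho(e(x),e'(x))\leq2$ for all $x\in X$.
\end{lemma}

We first deduce Theorem \ref{thm:U}. Every rescaling of $\Ur$ is isometric to $\Ur$, so we may take $\varepsilon=3$. Partition $W$ according to whether $\pi^*(s)$ lies in $B$ or in $R$. By Theorem \ref{thm:words} and Lemma \ref{lem:round}, either every countable metric space embeds in $(R)_2$, or every bounded countable metric space embeds in $(B)_2$. As $\Ur$ is complete, an embedding defined on a countable dense subset of a separable space extends to that space. The range of the extension lies in the closure of $(R)_2$ or of $(B)_2$, hence in $(R)_3$ or in $(B)_3$ respectively. \qed

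\begin{proof}[Proof of Lemma \ref{lem:round}]
For $i\geq 0$, let $Y_i=\{x\in X:|e(x)|>i\}$. The function $f_i(x)=e(x)(i)$ is Kat\v{e}tov on $(Y_i,\lceil d\rceil)$. We define a Kat\v{e}tov function $g_i$ on $(Y_i,d)$ such that $|g_i-f_i|\leq1$.

If $i=|e(z)|$ for some $z$, then $z$ is unique and $f_i(x)=\lceil d(z,x)\rceil$. In this case take $g_i(x)=d(z,x)$. Otherwise take
\[ g_i(x)=\sup\{f_i(y)-d(x,y):y\in Y_i\}. \]
Since $f_i(y)\leq f_i(x)+d(x,y)+1$, we have $f_i\leq g_i\leq f_i+1$. The function $g_i$ is $1$-Lipschitz for $d$, being a supremum of such functions, and $g_i(x)+g_i(y)\geq f_i(x)+f_i(y)\geq d(x,y)$.

Let $e'(x)$ be the word of length $|e(x)|$ with letters $g_i(x)$. If $|e(x)|<|e(y)|$, then $e'(y)$ has the letter $d(x,y)$ in position $|e'(x)|$, and the $g_i$ are Kat\v{e}tov. So $e'$ is a representation of $(X,d)$. The bound on $\rho$ is \eqref{eq:close} with $\eta=1$.
\end{proof}

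\section{Proof of Theorem \ref{thm:Q}}\label{sec:Q}

We regard $\Ur_{\Q}$ as a dense subspace of $\Ur$ and take all neighborhoods in $\Ur$. The following lemma comes from \cite[Proposition 2]{LN} and \cite[Section 4]{NS10}, and we reproduce their argument below.

\begin{lemma}\label{lem:rat}
If $\m{Y}$ is a countable subspace of $\Ur$ with rational distances and $\eta>0$, then $\m{Y}$ embeds in $U_{\Q}\cap(Y)_{\eta}$.
\end{lemma}

To deduce Theorem \ref{thm:Q}, put $\eta=\varepsilon/4$, $R^*=(R)_{2\eta}$ and $B^*=U\smallsetminus R^*$, and apply Theorem \ref{thm:U} to this partition and to $\eta$. If $\Ur$ embeds in $(R^*)_{\eta}$, then Lemma \ref{lem:rat} gives a copy of $\Ur_{\Q}$ in $U_{\Q}\cap(R^*)_{2\eta}\subset(R)_{\varepsilon}$. Otherwise, every bounded countable space with rational distances embeds in $(B^*)_{\eta}$, and hence in $U_{\Q}\cap(B^*)_{2\eta}$. This last set misses $R$, so it is contained in $B$. \qed

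\begin{proof}[Proof of Lemma \ref{lem:rat}]
List $Y$ without repetition as $y_0,y_1,\ldots$. We choose points $z_n\in U_{\Q}$ such that $y_n\mapsto z_n$ is an isometry and $d(y_n,z_n)<\eta$. Suppose that $z_m$ has been chosen for all $m<n$. Take $0<\theta<\eta/2$ such that $d(y_m,z_m)<\eta-2\theta$ for all $m<n$. Take also $z\in U_{\Q}$, different from the $z_m$, with $d(z,y_n)<\theta$.

The functions $f(z_m)=d(y_n,y_m)$ and $g(z_m)=d(z,z_m)$ are Kat\v{e}tov on $\{z_m:m<n\}$ and have rational values. Let $c=\max|f-g|$, with $c=0$ if $n=0$. The triangle inequality gives $c<\eta-\theta$. If $c=0$, put $z_n=z$. Otherwise, note that for all $l,m<n$,
\[ f(z_l)\leq f(z_m)+d(z_l,z_m)\leq f(z_m)+g(z_m)+g(z_l), \]
and likewise with $f$ and $g$ exchanged. Thus $|f-g|\leq c\leq f+g$, which says that setting $f(z)=c$ extends $f$ to a Kat\v{e}tov function. By universality and ultrahomogeneity of $\Ur_{\Q}$, there is $z_n\in U_{\Q}$ with $d(z_n,z)=c$ and $d(z_n,z_m)=f(z_m)$ for all $m<n$. In both cases, $d(y_n,z_n)<\theta+c<\eta$.
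\end{proof}

\end{document}
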